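\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, cite}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cY{\mathcal{Y}}
\def\sd{\mathbin{\triangle}}
\def\val{\mathrm{val}}

\begin{document}

\title{A Tutte--Berge formula for $\Delta$-matroid factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a general graph in which every vertex prescribes a family of permitted sets of edge ends. Suppose that these families are strong $\Delta$-matroids, for instance even $\Delta$-matroids, representable or not. We show that $G$ has a factor obeying the prescription if and only if
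\[
|\cB|\le\sum_{v}c_\cB(v)\qquad\text{for all families $\cB$ of edge-disjoint blossoms}.
\]
Here a blossom is an edge set with an odd number of red ends, and the capacity $c_\cB(v)$ is read off at the vertex $v$. The largest violation of this condition equals the deficiency, which solves a problem of Kazda, Kolmogorov and Rol\'inek. Strong $\Delta$-matroids are exactly the families for which the characterization holds. We also obtain a weighted min-max theorem and an extension of Edmonds' matching polytope theorem to these factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

We study how far Tutte-type characterizations of graph factors can reach. Graphs are finite and may have loops and parallel edges. For background on factors we refer to Akiyama and Kano~\cite{AK11}.

Write $o(G-U)$ for the number of odd components of $G-U$. The model for all results in the subject is Tutte's theorem~\cite{Tut47}, in the deficiency form due to Berge~\cite{Ber58}.

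\begin{thm}[Tutte and Berge]\label{thm:TB}
The least number of vertices missed by a matching of $G$ is the maximum of $o(G-U)-|U|$ over all vertex subsets $U$.
\end{thm}

Its weighted counterpart is Edmonds' description~\cite{Edm65b} of the matching polytope by blossom inequalities.

Lov\'asz~\cite{Lov72} developed a structure theory for factors whose degrees lie in prescribed sets with no two consecutive values skipped, and Cornu\'ejols~\cite{Cor88} found a polynomial algorithm for them; see Seb\H{o}~\cite{Seb26} for a recent account. Explicit conditions in the style of Theorem~\ref{thm:TB} have been found one family at a time: for intervals and parity intervals~\cite{Lov72}, for $(1,f)$-odd factors~\cite{CK88}, for antifactors~\cite{Seb93}, and for prescriptions whose gaps have equal parity~\cite{Sza09}. Lu and Wang~\cite{LW17} pointed out how short this list is, and added the next result.

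\begin{thm}[Lu and Wang]\label{thm:LW}
Let $G$ be connected and let $f\colon V(G)\to\Z^+$. The following are equivalent.
\begin{itemize}
\item[(i)] $o(G-U)\le\sum_{u\in U}f(u)$ for all vertex subsets $U$.
\item[(ii)] However the edge ends are colored red and green, with both ends of a loop alike, there is a spanning subgraph in which, at each vertex $v$, the number of red ends minus the number of green ends is $f(v)$ or an odd integer below $f(v)$.
\end{itemize}
\end{thm}

In (ii) it matters which edges a vertex receives, and not only how many. We consider arbitrary prescriptions of this kind. Let $X$ be the set of all edge ends of $G$, and let $X_v$ be the set of ends at $v$. We identify a set of edges with the set of their ends. A \emph{prescription} $M$ assigns to each vertex $v$ a nonempty family $M_v$ of subsets of $X_v$. A \emph{selection} is a set $S\subseteq X$ with $S\cap X_v\in M_v$ for all $v$. It \emph{breaks} an edge if it contains exactly one of its ends. An \emph{$M$-factor} is a selection that breaks no edge. The \emph{deficiency} $\delta(M)$ is the least number of edges broken by a selection.

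A nonempty family $N$ of subsets of a finite set is a \emph{$\Delta$-matroid}~\cite{Bou87} if for all $A,A'\in N$ and $a\in A\sd A'$ there is $b\in A\sd A'$ with $A\sd\{a,b\}\in N$. Here and below $b=a$ is permitted, and then $\{a,b\}=\{a\}$. The $\Delta$-matroid is \emph{strong} if $b$ can be chosen so that $A'\sd\{a,b\}\in N$ as well. It is \emph{even} if the sizes of its members all have the same parity. Even $\Delta$-matroids, which include the base families of matroids, are strong~\cite{Wen93}. So are the families obtained by confining the degree, or the colored degree of Theorem~\ref{thm:LW}, to an interval $\{g,g+1,\dots,h\}$ or to a parity interval $\{g,g+2,\dots,h\}$.

The $M$-factor problem is also known as the Boolean edge constraint satisfaction problem. Feder's hardness theorem~\cite{Fed01} singles out $\Delta$-matroids as the setting in which a matching theory for it can be expected. Kazda, Kolmogorov and Rol\'inek~\cite{KKR19} extended the blossom algorithm~\cite{Edm65a} to the even case.

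\begin{thm}[Kazda et al.]\label{thm:KKR}
If every $M_v$ is an even $\Delta$-matroid, given by the list of its members, then $\delta(M)$ can be computed in polynomial time.
\end{thm}

They also showed that some even $\Delta$-matroids cannot be simulated by matching gadgets. So the usual reduction to Theorem~\ref{thm:TB} is unavailable, and they left the following question open.

\begin{prob}[Kazda et al.]\label{prob:KKR}
Generalize the Tutte--Berge formula to prescriptions by even $\Delta$-matroids.
\end{prob}

The closest earlier min-max theorems are those of Lov\'asz~\cite{Lov80} for linear matroid parity and of Geelen, Iwata and Murota~\cite{GIM03} for linear $\Delta$-matroid parity. Both rely on a representation by matrices. On the polyhedral side, the closest result is Kobayashi's extended formulation~\cite{Kob22} for $b$-factors that avoid a given set of edge-disjoint triangles. He strengthens the blossom inequalities by recording the probability of a wrong parity at each triangle, and the inequalities of this paper have the same shape.

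We solve Problem~\ref{prob:KKR}, for all strong $\Delta$-matroids; see Theorem~\ref{thm:main}. Odd components are replaced by edge sets with an odd number of red ends, and the bound $f(u)$ is replaced by a capacity computed at each vertex separately. Theorem~\ref{thm:converse} shows that the resulting characterization fails for every family that is not a strong $\Delta$-matroid. Theorem~\ref{thm:weighted} is a min-max theorem for linear and, more generally, valuated costs. It gives a description of the convex hull of the $M$-factors; see Corollary~\ref{cor:polytope}.

The proofs borrow two ideas from Edmonds~\cite{Edm65a,Edm65b}: shrinking odd cycles, and raising dual variables. Blossoms are also shrunk in~\cite{KKR19}, by an operation that restricts the choices of the vertices involved. Our operation is a relaxation. It replaces the requirement that no edge of a set be broken by the requirement that an even number of them be broken. The key step, Lemma~\ref{lem:merge}, says that doing so along a minimal cycle does not change the optimum.

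\section{Preliminary}\label{sec:preliminary}

This section defines the obstructions, quotes the two results on exchange properties that we need, and describes the structure of optimal sets.

\subsection{Blossoms and capacities}

A \emph{blossom} is a pair $B=(K,R)$, where $K\subseteq X$ is a union of edges and $R\subseteq K$ has odd size. We call the ends in $R$ \emph{red}. The set $K$ need not be connected, and the two ends of a loop may be colored differently. For $A\subseteq X_v$, put
\[
s_{B,v}(A)=\begin{cases}
1,&\text{if $|A\cap K|\not\equiv|R\cap X_v|\pmod 2$};\\
0,&\text{otherwise}.
\end{cases}
\]
In the first case we say that $v$ \emph{serves} $B$ by choosing $A$. For any $S\subseteq X$, the sum $\sum_v s_{B,v}(S\cap X_v)$ has the parity of $|S\cap K|+|R|$. Hence
\begin{equation}\label{eq:served}
\sum_v s_{B,v}(S\cap X_v)\ge1\qquad\text{whenever $|S\cap K|$ is even}.
\end{equation}
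For a family $\cB$ of blossoms, the \emph{capacity} of $v$ is the largest number of them that $v$ can serve at once:
\[
c_\cB(v)=\max_{A\in M_v}\sum_{B\in\cB}s_{B,v}(A).
\]

\subsection{Exchange properties}

The \emph{lift} of a set family is obtained by adding one fixed new element $*$ to each member of odd size. The next result is due to Geelen; see~\cite[Theorem~3.1]{Mur21}, together with~\cite{Wen93}.

\begin{thm}[Geelen]\label{thm:lift}
A set family is a strong $\Delta$-matroid if and only if its lift is a $\Delta$-matroid.
\end{thm}

A \emph{valuation} on a finite set $X$ is a function $\omega\colon2^X\to\R\cup\{+\infty\}$, not identically $+\infty$, with the following property. If $\omega(S)$ and $\omega(T)$ are finite and $a\in S\sd T$, then
\begin{equation}\label{eq:exchange}
\omega(S\sd\{a,b\})+\omega(T\sd\{a,b\})\le\omega(S)+\omega(T)
\qquad\text{for some $b\in S\sd T$}.
\end{equation}
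The \emph{indicator} of a family equals $0$ on the family and $+\infty$ elsewhere. It is a valuation precisely when the family is a strong $\Delta$-matroid. The negatives of the valuated $\Delta$-matroids of Dress and Wenzel~\cite{DW91} are further examples. It is immediate that valuations are closed under direct sums and under adding affine functions $S\mapsto t_0+\sum_{a\in S}t_a$.

Valuations are the $0$-$1$ case of the following notion. A \emph{step} from $x\in\Z^n$ towards $y\in\Z^n$ is a signed unit vector $s$ with $\|x+s-y\|_1<\|x-y\|_1$. A function $h\colon\Z^n\to\R\cup\{+\infty\}$, not identically $+\infty$, is \emph{jump M$^\natural$-convex} if, whenever $h(x)$ and $h(y)$ are finite and $s$ is a step from $x$ towards $y$, we have
\[
h(x+s+t)+h(y-s-t)\le h(x)+h(y)
\]
for $t=0$ or for some step $t$ from $x+s$ towards $y$. Murota~\cite[Section~4]{Mur21} derived the next theorem from its constant-parity case, due to Kobayashi, Murota and Tanaka~\cite{KMT07}.

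\begin{thm}[Kobayashi et al.; Murota]\label{thm:KMT}
Let $h$ and $h'$ be jump M$^\natural$-convex functions on $\Z^n$, each finite at only finitely many points. Let $P_1,\dots,P_k$ be a partition of the coordinates. Then the aggregation
\[
(z_1,\dots,z_k)\mapsto\min\Bigl\{h(x)\colon\sum_{i\in P_j}x_i=z_j\text{ for all $j$}\Bigr\}
\]
and the convolution $z\mapsto\min\{h(x)+h'(x')\colon x+x'=z\}$ are jump M$^\natural$-convex.
\end{thm}

\begin{lem}\label{lem:parity}
Let $\omega$ be a valuation on $X$, and fix a partition of $X$ into blocks. Let $\bar S$ denote the set of blocks that meet $S$ in an odd number of elements. Then $\bar\omega(A)=\min\{\omega(S)\colon\bar S=A\}$ is a valuation on the set of blocks.
\end{lem}

\begin{proof}
Aggregate $\omega$ along the $k$ blocks. Then convolve with the indicator of the set $\{0,-2,\dots,-2|X|\}^k$, which satisfies the exchange inequality with $t=s$. The result is jump M$^\natural$-convex by Theorem~\ref{thm:KMT}, and it equals $\bar\omega$ on $\{0,1\}^k$. An exchange between two points of $\{0,1\}^k$ stays in $\{0,1\}^k$, so $\bar\omega$ satisfies \eqref{eq:exchange}.
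\end{proof}

\subsection{The structure of optimal sets}

For the sake of induction we let edges have any number of ends. A \emph{system} consists of
\begin{itemize}
\item a finite set $X$, which is the disjoint union of sets $X_v$ indexed by vertices;
\item a valuation $\omega_v$ on each $X_v$;
\item a second partition of $X$, into nonempty \emph{classes};
\item a real number $\lambda\ge0$, the \emph{penalty}.
\end{itemize}
A graph with a valuation at each vertex and a penalty is a system whose classes are the edges. A set $S\subseteq X$ \emph{breaks} a class $K$ if $|S\cap K|$ is odd. Let $\partial S$ be the set of classes broken by $S$, and put
\[
\omega(S)=\sum_v\omega_v(S\cap X_v),\qquad F(S)=\omega(S)+\lambda|\partial S|,\qquad\pi=\min_{S\subseteq X}F(S).
\]
We call $\pi$ the \emph{optimum}, and we call $S$ \emph{optimal} if $F(S)=\pi$. A class is \emph{critical} if some optimal set breaks it. A class $K$ is \emph{ambiguous} if it is broken by two optimal sets $S$ and $T$ with $S\cap K\ne T\cap K$. Blossoms $B=(K,R)$ and the functions $s_{B,v}$ are defined as before, with $K$ a union of classes.

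The nonempty sets $K\cap X_v$, where $K$ is a class, are the \emph{cells}. A system is \emph{simple} if all cells are singletons. Every system has a simple \emph{reduction}. Its elements are the cells, grouped into vertices and classes in the obvious way. Its valuations are the functions $\bar\omega_v$ of Lemma~\ref{lem:parity}, with the cells as blocks. Since $\partial S$ depends only on $\bar S$, the reduction has the same optimum and the same critical classes. A blossom $\bar B$ of the reduction \emph{pulls back} to a blossom $B$ on the same classes: take one red element from each red cell. Then
\begin{equation}\label{eq:pullback}
s_{B,v}(A)=s_{\bar B,v}(\bar A)\qquad\text{for all $A\subseteq X_v$}.
\end{equation}

\begin{lem}\label{lem:across}
Let $W$ be a union of classes. Let
\[
g(S)=\omega'(S)+\sum_{K\in\partial S,\ K\cap W=\emptyset}\lambda_K,
\]
where $\omega'$ is a valuation on $X$ and the $\lambda_K$ are real numbers. Suppose that $g(S)$ and $g(T)$ are finite, and let $a\in(S\sd T)\cap W$. Then there are $b\in(S\sd T)\cap W$ and $S',T'\subseteq X$ such that
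\[
(S'\sd S)\cap W=(T'\sd T)\cap W=\{a,b\}\quad\text{and}\quad g(S')+g(T')\le g(S)+g(T).
\]
\end{lem}

\begin{proof}
Take as blocks the singletons of $W$ and the classes outside $W$. The function $\bar g(A)=\min\{g(Y)\colon\bar Y=A\}$ is the sum of $\bar\omega'$ and a linear function. It is thus a valuation, by Lemma~\ref{lem:parity}. Apply \eqref{eq:exchange} to $\bar g$, $\bar S$, $\bar T$ and $a$, and let $S'$ and $T'$ attain the two new values of $\bar g$. If the partner of $a$ is an element of $W$, call it $b$. Otherwise put $b=a$.
\end{proof}

A system is \emph{settled} if it is simple and has no ambiguous class. In a settled system, all optimal sets that break a critical class $K$ meet it in the same odd set $R_K$. This gives a blossom $B_K=(K,R_K)$. Define
\begin{equation}\label{eq:ell}
\ell(S)=\sum_{K\text{ critical}}|(S\cap K)\sd R_K|=\sum_v\ \sum_{K\text{ critical}}s_{B_K,v}(S\cap X_v).
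\end{equation}
The two sums agree because the system is simple. Note that $\ell$ is affine.

\begin{lem}\label{lem:settled}
In a settled system with $m$ critical classes, every optimal set $S$ satisfies $\ell(S)+|\partial S|=m$.
\end{lem}

\begin{proof}
The classes in $\partial S$ are critical and contribute $0$ to $\ell(S)$. We show that any other critical class $K$ contributes $1$. Let $T$ be an optimal set that breaks $K$, and choose $a\in(S\sd T)\cap K$. Apply Lemma~\ref{lem:across} with $W=K$ and $g(Y)=\omega(Y)+\lambda|\partial Y\setminus\{K\}|$. Exactly one of $S'$ and $T'$ breaks $K$, so $F(S')+F(T')\le F(S)+F(T)$, and both sets are optimal. As $T'\cap K\ne R_K$, the one that breaks $K$ is $S'$. Therefore $b=a$ and $(S\cap K)\sd\{a\}=R_K$.
\end{proof}

The next lemma finds the analogue of an odd cycle.

\begin{lem}\label{lem:cycle}
Suppose that a simple system with $\lambda>0$ has an ambiguous class. Then there are an optimal set $S_0$, a set $\cL$ of at least two classes, and a subset $Z$ of their union, partitioned into pairs of \emph{mates}, with the following properties. Let $\cY$ be the family of optimal sets that agree with $S_0$ outside $Z$.
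\begin{itemize}
\item[(i)] Each $K\in\cL$ is broken by exactly two members of $\cY$, of the form $S_K$ and $S_K\sd Z$. These two break no other class of $\cL$. For some $K$, one of them is $S_0$.
\item[(ii)] Each set $S_K\sd S_0$ is a union of pairs of mates.
\item[(iii)] Let $S\in\{S_K,S_K\sd Z\}$, $a\in K\cap Z$ and $b\in Z\setminus\{a\}$. If $S\sd\{a,b\}$ is optimal, then $b$ is the mate of $a$.
\end{itemize}
\end{lem}

\begin{proof}
Among all pairs of optimal sets that break a common class and differ on it, choose $S_0,T_0$ with $Z=S_0\sd T_0$ smallest. Write $[S]=\{S,S\sd Z\}$. Let $\cL$ consist of the classes $K$ that meet $Z$ and are broken by both members of some pair $[S_K]\subseteq\cY$. Then $\cL\ne\emptyset$, and $|K\cap Z|$ is even and positive for $K\in\cL$. A member of $\cY$ that breaks $K$ differs on $K$ from one member of $[S_K]$. By the minimality of $Z$, it is the other member. So $[S_K]$ consists of all members of $\cY$ that break $K$.

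Let $K\in\cL$ and $a\in K\cap Z$. We claim that
\begin{equation}\label{eq:move}
[S_K\sd\{a,b\}]=[S_{K'}]\qquad\text{for some $K'\in\cL\setminus\{K\}$ and $b\in K'\cap Z$}.
\end{equation}
Apply \eqref{eq:exchange}, at the vertex $v$ with $a\in X_v$, to the two members of $[S_K]$. We obtain $b\in Z\cap X_v$ such that changing both members on $\{a,b\}$ does not increase the sum of their $\omega$-values. Since both break $K$, the change does not increase the number of classes broken by either. Hence the two new sets are optimal. As $\lambda>0$, each of them breaks just as many classes as before. So $b\ne a$. By simplicity, $b$ lies in a class $K'\ne K$, and both new sets must break $K'$. This proves \eqref{eq:move}. In particular $|\cL|\ge2$.

Form a bipartite multigraph $\Gamma$ as follows. The nodes on one side are the classes $K\in\cL$. The nodes on the other side are the distinct pairs $[S_K\sd\{a\}]$ with $K\in\cL$ and $a\in K\cap Z$. Each such element $a$ is an edge, joining $K$ to $[S_K\sd\{a\}]$. Nodes on the first side have degree $|K\cap Z|\ge2$. Nodes on the second side have degree at least two, because \eqref{eq:move} gives $[S_K\sd\{a\}]=[S_{K'}\sd\{b\}]$. Thus $\Gamma$ contains a cycle, with a nonempty edge set $C\subseteq Z$.

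Label each node $K$ by the pair $[S_K]$, and each node on the second side by itself. Traversing an edge $a$ turns a label $[S]$ into $[S\sd\{a\}]$. Going once around the cycle, we find $[S\sd C]=[S]$, and so $C=Z$. Consequently $\Gamma$ is a single cycle with edge set $Z$. In particular, $Z$ lies in the union of $\cL$ and meets each class of $\cL$ in two elements.

Call two elements of $Z$ mates if they share a node on the second side. A path in $\Gamma$ from $K$ to another class $K'$ consists of pairs of mates, and it contains exactly one element of $K'$. Its edge set is $S_K\sd S_{K'}$ or $S_K\sd S_{K'}\sd Z$. So the members of $[S_K]$ do not break $K'$. This gives (i) and (ii).

For (iii), note that $S\sd\{a,b\}\in\cY$. If $b\in K$, this set breaks $K$, and so $Z=\{a,b\}\subseteq K$, contrary to $|\cL|\ge2$. Thus $b$ lies in another class $K'\in\cL$. By (i), the set $S\sd\{a,b\}$ breaks $K'$ and belongs to $[S_{K'}]$. Hence $[S_K\sd\{a\}]=[S_{K'}\sd\{b\}]$, as required.
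\end{proof}

\begin{lem}\label{lem:merge}
Suppose that a simple system with $\lambda>0$ has an ambiguous class. Then some two or more critical classes can be replaced by their union, without changing the optimum or the set of non-critical classes.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:cycle}. Replace the classes of $\cL$ by their union $W$, and let $F^\circ$ be the cost function of the new system. Clearly $F^\circ\le F$.

Let $\nu(S)$ be the number of classes in $\partial S$ that are non-critical in the old system. Since $\nu$ vanishes on optimal sets, there is $\theta>0$ such that $F-\theta\nu$ has the same minimum and the same minimizers as $F$. It suffices to prove that
\begin{equation}\label{eq:goal}
F^\circ(S)-\theta\nu(S)\ge\pi\qquad\text{for all $S\subseteq X$}.
\end{equation}
Indeed, the optimum is then unchanged and non-critical classes stay non-critical. Old optimal sets stay optimal, so the critical classes outside $\cL$ stay critical. Finally $W$ is critical, being broken by $S_0$.

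Assume that \eqref{eq:goal} fails. Put $\rho(S)=|(S\sd S_0)\setminus Z|$, and define
\[
\Phi=F-\theta\nu+\eta\rho\qquad\text{and}\qquad\Phi^\circ=F^\circ-\theta\nu+\eta\rho,
\]
where $\eta>0$ is so small that $\min\Phi^\circ<\pi$. The minimum of $\Phi$ is $\pi$, and it is attained exactly on $\cY$. We can write
\[
\Phi(S)=g(S)+\lambda|\partial S\cap\cL|\qquad\text{and}\qquad
\Phi^\circ(S)=g(S)+\lambda\,\bigl(|S\cap W|\bmod2\bigr),
\]
where $g$ has the form required in Lemma~\ref{lem:across}, with $\omega'=\omega+\eta\rho$.

Among the minimizers of $\Phi^\circ$, choose $T$ with $|(T\sd S_0)\cap W|$ smallest. If this number is zero, then $T$ breaks exactly one class of $\cL$, and $\Phi(T)=\Phi^\circ(T)<\pi$, which is impossible. So there are $K\in\cL$ and $a\in(T\sd S_0)\cap K$. At least one of $S_K$ and $S_K\sd Z$ agrees with $S_0$ at $a$; call it $S$. Then $a\in S\sd T$. Let $b$, $S'$ and $T'$ be given by Lemma~\ref{lem:across}.

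Recall that $K$ is the only class of $\cL$ broken by $S$. If $b\ne a$, then $S'$ also breaks exactly one class of $\cL$, and $|T'\cap W|$ has the parity of $|T\cap W|$. If $b=a$, then $S'$ breaks no class of $\cL$, which saves $\lambda$, while the last term of $\Phi^\circ$ grows by at most $\lambda$. In both cases
\[
\Phi(S')+\Phi^\circ(T')\le\Phi(S)+\Phi^\circ(T).
\]
Hence $S'\in\cY$, and $T'$ minimizes $\Phi^\circ$.

Now $S'$ and $S$ agree outside $Z$, and $Z\subseteq W$. Thus $a,b\in Z$ and $S'=S\sd\{a,b\}$. By Lemma~\ref{lem:cycle}~(iii), the element $b$ is $a$ or the mate of $a$. The set $S\sd S_0$ is a union of pairs of mates and avoids $a$, so it avoids $b$. Since $b\in S\sd T$, we get $b\in T\sd S_0$. Therefore
\[
(T'\sd S_0)\cap W=\bigl((T\sd S_0)\cap W\bigr)\setminus\{a,b\},
\]
contradicting the choice of $T$.
\end{proof}

\section{Main result}\label{sec:main}

We first answer Problem~\ref{prob:KKR}. After that we determine the exact range of the answer, and pass to weights.

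\begin{thm}\label{thm:main}
Let $G$ be a general graph. Let $M$ be a prescription in which every $M_v$ is a strong $\Delta$-matroid. Then $G$ has an $M$-factor if and only if
\begin{equation}\label{cond:main}
|\cB|\le\sum_{v\in V(G)}c_\cB(v)\qquad\text{for all families $\cB$ of edge-disjoint blossoms}.
\end{equation}
More precisely,
\begin{equation}\label{eq:TB}
\delta(M)=\max_{\cB}\Bigl(|\cB|-\sum_{v\in V(G)}c_\cB(v)\Bigr),
\end{equation}
where $\cB$ ranges over the same families. Let $D$ be the set of edges broken by at least one selection that breaks exactly $\delta(M)$ edges. The maximum is attained by blossoms whose edge sets partition $D$.
\end{thm}

\begin{proof}
{\bf Necessity}.
Let $S$ be a selection that breaks $\delta(M)$ edges, and let $\cB$ be a family of edge-disjoint blossoms. At least $|\cB|-\delta(M)$ of the blossoms contain no broken edge. By \eqref{eq:served}, each of these is served by some vertex. A vertex $v$ serves at most $c_\cB(v)$ of them. Hence $|\cB|-\delta(M)\le\sum_vc_\cB(v)$.

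\medskip
\noindent{\bf Sufficiency}.
We construct a family for which equality holds. Start with the system whose classes are the edges, in which $\omega_v$ is the indicator of $M_v$ and $\lambda=1$. Its optimum is $d=\delta(M)$, and its critical classes are the edges in $D$. Alternately pass to the reduction and apply Lemma~\ref{lem:merge}. The number of classes drops at each application, so we arrive at a settled system. Its optimum is still $d$, and its critical classes, say $m$ in number, correspond to a partition of $D$.

In this system $\omega$ is still an indicator. Call $S$ \emph{feasible} if $\omega(S)=0$. The optimal sets are the feasible sets with $|\partial S|=d$, and by Lemma~\ref{lem:settled} they all have $\ell(S)=m-d$. We claim that
\begin{equation}\label{eq:claim}
\ell(S)\le m-d\qquad\text{for every feasible set $S$}.
\end{equation}

Say that an element $a$ \emph{raises} $S$ if $\ell(S\sd\{a\})=\ell(S)+1$, and that it \emph{lowers} $S$ if $\ell(S\sd\{a\})=\ell(S)-1$. Elements of non-critical classes do neither. We need the following observation.
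\begin{itemize}
\item[($*$)] Let $S$ be optimal, let $p$ lie in a class broken by $S$, and let $S\sd\{p,q\}$ be feasible. Then $S\sd\{p,q\}$ is optimal, $q\ne p$, and $q$ lowers $S$.
\end{itemize}
Indeed, the set $S\sd\{p,q\}$ breaks at most $d$ classes, so it is optimal and has the same $\ell$-value as $S$. Since $S$ meets the class $K$ of $p$ in $R_K$, the element $p$ raises $S$. This proves ($*$).

Assume that \eqref{eq:claim} fails. Take an optimal set $S$, and a feasible set $Y$ that maximizes $\ell$ and, subject to this, minimizes $|S\sd Y|$. Then $Y\ne S$, so there are $a,b\in S\sd Y$ such that $S\sd\{a,b\}$ and $Y\sd\{a,b\}$ are feasible. The choice of $Y$ gives $\ell(Y\sd\{a,b\})<\ell(Y)$. As $\ell$ is affine, we get $\ell(S\sd\{a,b\})>\ell(S)$. Interchanging $a$ and $b$ if necessary, we have that
\begin{equation}\label{eq:improve}
\text{$a$ raises $S$, and $S\sd\{a,b\}$ is feasible for some $b$ that does not lower $S$.}
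\end{equation}

Fix this element $a$. Its class is critical, and hence is broken by an optimal set $T$. Among all optimal sets satisfying \eqref{eq:improve}, now choose $S$ with $|S\sd T|$ smallest, together with a corresponding $b$. By ($*$), neither $a$ nor $b$ lies in a class broken by $S$. Thus $\partial S\ne\partial T$. Both sets have size $d$, so some class is broken by $S$ and not by $T$. Choose $p\in S\sd T$ in that class. By \eqref{eq:exchange}, there is $q\in S\sd T$ such that $S'=S\sd\{p,q\}$ is feasible. By ($*$), the set $S'$ is optimal and $q$ lowers $S$. In particular, $\{p,q\}$ and $\{a,b\}$ are disjoint.

Apply \eqref{eq:exchange} to $S'$ and $S\sd\{a,b\}$ at the element $a$. We obtain $r\in\{a,b,p,q\}$ such that
\[
S'\sd\{a,r\}\qquad\text{and}\qquad S\sd\{a,b\}\sd\{a,r\}
\]
are feasible. If $r=q$, the first set is $S\sd\{p,a\}$. If $r=p$, the second set is $S\sd\{p,b\}$ when $b\ne a$, and $S\sd\{p\}$ when $b=a$. Each of these contradicts ($*$). Hence $r\in\{a,b\}$. Since $S'$ agrees with $S$ at $a$ and $b$, it satisfies \eqref{eq:improve} with $r$ in place of $b$. But $S'$ is closer to $T$ than $S$ is. This contradiction proves \eqref{eq:claim}.

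Pull the $m$ blossoms $B_K$ back to $G$, and call the resulting family $\cB$. Its edge sets partition $D$. The parts $S\cap X_v$ of a feasible set can be chosen independently of each other. So \eqref{eq:pullback}, \eqref{eq:ell} and \eqref{eq:claim} give
\[
\sum_vc_\cB(v)=\max\{\ell(S)\colon S\text{ feasible}\}=m-d=|\cB|-\delta(M).\qedhere
\]
\end{proof}

The classical obstructions are instances of \eqref{cond:main}. Suppose that $G$ has no isolated vertex and that each $v$ permits the degrees $1,3,\dots,f(v)$. Let $U\subseteq V(G)$. For each odd component $C$ of $G-U$, take the edges that meet $C$, with one red end at each vertex of $C$. A vertex outside $U$ serves none of these blossoms, and a vertex $u\in U$ serves at most $f(u)$ of them. So \eqref{cond:main} gives $o(G-U)\le\sum_{u\in U}f(u)$. This is the condition of Cui and Kano~\cite{CK88}, and it is Tutte's condition when $f=1$.

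When the families $M_v$ are given by lists, the capacities can be computed in polynomial time, so Theorem~\ref{thm:main} is a good characterization. Some inspection of the lists is unavoidable. A single vertex with loops already encodes matroid parity, which needs exponentially many oracle calls~\cite{JK82}.

The next theorem shows that the hypothesis of Theorem~\ref{thm:main} cannot be relaxed to admit any further family.

\begin{thm}\label{thm:converse}
Let $N$ be a nonempty family of subsets of a finite set. Consider all graphs in which each vertex prescribes a copy of $N$, an interval of degrees, or a parity interval of degrees. Condition \eqref{cond:main} characterizes the existence of a factor in all these graphs if and only if $N$ is a strong $\Delta$-matroid.
\end{thm}

\begin{proof}
{\bf Necessity}.
Suppose that $N$ is not a strong $\Delta$-matroid. Say that a set $Y$ is \emph{between} $A$ and $A'$ if $A\sd Y\subseteq A\sd A'$. We first find $A,A'\in N$ with $n=|A\sd A'|\ge3$ for which one of the following holds.
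\begin{itemize}
\item[(a)] For some $a\in A\sd A'$, the only member of $N$ between $A$ and $A'$ that differs from $A$ at $a$ is $A'$.
\item[(b)] The number $n$ is odd, and the only member $Y$ of $N$ between $A$ and $A'$ with $|A\sd Y|$ odd is $A'$.
\end{itemize}
If the $\Delta$-matroid axiom fails for $A$, $A''$ and $a$, consider the members between $A$ and $A''$ that differ from $A$ at $a$. One nearest to $A$ gives (a). So let $N$ be a $\Delta$-matroid, and consider the following property: whenever $A,A''\in N$ and $|A\sd A''|$ is odd, there is $b\in A\sd A''$ with $A\sd\{b\}\in N$. If it fails for $A$ and $A''$, then a member between them at least odd distance from $A$, that is, at the smallest odd distance that occurs, gives (b).

If the property holds, then the lift of $N$ is a $\Delta$-matroid, contrary to Theorem~\ref{thm:lift}. To see this, let the lifts of $A$ and $A''$ differ at $a$. For $a=*$, the property supplies a partner. If $a\ne*$ and $A\sd\{a\}\notin N$, the axiom for $N$ does. If $A\sd\{a\}\in N$, take the partner $*$ when $|A\sd A''|$ is odd, and otherwise apply the property to $A\sd\{a\}$ and $A''$.

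We now build a \emph{branch} with three main vertices $u$, $w$ and $z$. The ends at $u$ are the elements of the ground set of $N$, and $M_u=N$. Each end $i\notin A\sd A'$ belongs to an edge leading to a leaf of prescribed degree $|A\cap\{i\}|$. At each end $i\in A\sd A'$ starts a \emph{wire}. This is a single edge if $i\notin A$. If $i\in A$, it is a path of two edges whose middle vertex has prescribed degree $1$. In a factor, the choice of $u$ is between $A$ and $A'$, and the last edge of the wire $i$ is used exactly when that choice differs from $A$ at $i$. The wires end as follows.
\begin{itemize}
\item In case (a), the wire $a$ ends at $z$ and the other $n-1$ wires end at $w$. The vertex $w$ permits the degrees $0,1,\dots,n-2$.
\item In case (b), all $n$ wires end at $w$, and there is an edge $wz$. The vertex $w$ permits the degrees $0,2,\dots,n-1$.
\end{itemize}
Let $G$ consist of two branches that share only $z$, and prescribe degree $1$ at $z$.

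The graph $G$ has no factor. For consider the branch whose edge at $z$ is used. In case (a), its vertex $u$ must choose $A'$, so $w$ has degree $n-1$. In case (b), an odd number of its wires are used at $w$. Again $u$ must choose $A'$, so $w$ has degree $n+1$. Neither degree is permitted.

It remains to verify \eqref{cond:main} for an arbitrary family $\cB$ of edge-disjoint blossoms.

\smallskip
\noindent\emph{Case 1. Some blossom of $\cB$ contains a cycle.}
The cycle consists of two wires from $u$ to $w$ in one branch. In that branch let $u$ choose $A'$, let $z$ choose its end, and let $w$ choose all its ends except those of the two wires. This gives $w$ the permitted degree $n-3$ in case (a), and $n-1$ in case (b). In the other branch let $u$ choose $A$ and let $w$ choose nothing. Let the leaves and middle vertices agree with their neighbor $u$. This selection breaks exactly two edges, both on the cycle. It therefore meets every blossom of $\cB$ in an even number of ends, and \eqref{eq:served} gives $|\cB|\le\sum_vc_\cB(v)$.

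\smallskip
\noindent\emph{Case 2. Every blossom of $\cB$ is a forest.}
Let each vertex $v$ make a random permitted choice $A_v$. The choice of a leaf is forced. Every other vertex takes one of two sets, each with probability $1/2$. For $u$ these are $A$ and $A'$. For $z$ and the middle vertices they are the two singletons. For $w$ they are a fixed set of ends and its complement, the fixed set having size $1$ in case (a) and size $2$ in case (b).

The two ends of any edge are chosen with equal probability. Hence, for each $B\in\cB$, the choices can be coupled so that no edge of $B$ is broken. To do so, root each tree of $B$, and sample each child conditionally on agreeing with its parent about their common edge. By \eqref{eq:served}, we get $\sum_v\E\,s_{B,v}(A_v)\ge1$. This inequality does not depend on the coupling. Summing it over $B\in\cB$ gives $|\cB|\le\sum_vc_\cB(v)$.

\medskip
\noindent{\bf Sufficiency}.
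This is a special case of Theorem~\ref{thm:main}.
\end{proof}

For example, the degree set $\{1,3,4\}$ at a vertex with four ends defines a $\Delta$-matroid that is not strong. It occurs in Theorem~\ref{thm:LW} when $f(v)=4$ and all ends are red. Such mixed degree sets are not covered by Theorem~\ref{thm:main}, and by Theorem~\ref{thm:converse} they need obstructions other than \eqref{cond:main}.

We turn to weights. A \emph{$\lambda$-packing} assigns a weight $y_B\ge0$ to each blossom, so that the blossoms containing any given edge have total weight at most $\lambda$. It is \emph{laminar} if the edge sets of any two blossoms of positive weight are nested or disjoint. Given valuations $\omega_v$, put
\[
\val(y)=\sum_By_B+\sum_v\,\min_{A\subseteq X_v}\Bigl(\omega_v(A)-\sum_By_B\,s_{B,v}(A)\Bigr).
\]
These definitions apply to any system, with classes in place of edges.

\begin{thm}\label{thm:weighted}
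Let $G$ be a general graph, with a valuation $\omega_v$ on $X_v$ for each vertex $v$. Let $\lambda\ge0$, and let $\partial S$ denote the set of edges with exactly one end in $S$. Then
\[
\min_{S\subseteq X}\Bigl(\sum_v\omega_v(S\cap X_v)+\lambda|\partial S|\Bigr)
=\max\{\val(y)\colon\text{$y$ is a $\lambda$-packing}\},
\]
and the maximum is attained by a laminar $\lambda$-packing.
\end{thm}

\begin{proof}
We prove this for every system. Let $y$ be a $\lambda$-packing and let $S\subseteq X$. The blossoms that contain a class of $\partial S$ have total weight at most $\lambda|\partial S|$. All other blossoms satisfy \eqref{eq:served}. Hence
\[
\val(y)\le\omega(S)+\sum_By_B\Bigl(1-\sum_vs_{B,v}(S\cap X_v)\Bigr)\le\omega(S)+\lambda|\partial S|.
\]

It remains to find a laminar $\lambda$-packing of value $\pi$. We use induction on the number of classes and, subject to this, on the number of non-critical classes. Passing to the reduction changes neither number. By \eqref{eq:pullback}, a laminar $\lambda$-packing of the reduction pulls back to one of the same value. So we may assume that the system is simple.

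\smallskip
\noindent\emph{Case 1. $\lambda=0$.}
Take $y=0$.

\smallskip
\noindent\emph{Case 2. $\lambda>0$ and some class is ambiguous.}
Lemma~\ref{lem:merge} gives a system with fewer classes and the same optimum. By induction it has a laminar $\lambda$-packing of value $\pi$, and this is also one for the given system.

\smallskip
\noindent\emph{Case 3. $\lambda>0$ and the system is settled.}
Let $m$ be the number of critical classes, and put
\[
\xi(S)=\ell(S)+|\partial S|-m.
\]
Let $\varepsilon$ be the largest number in $[0,\lambda]$ such that $F(S)-\varepsilon\xi(S)\ge\pi$ for all $S$. Define a new simple system, with the same classes, by
\[
\omega'_v=\omega_v-\varepsilon\sum_{K\text{ critical}}s_{B_K,v}
\qquad\text{and}\qquad\lambda'=\lambda-\varepsilon.
\]
The functions $s_{B_K,v}$ are affine by simplicity, so each $\omega'_v$ is a valuation. By \eqref{eq:ell}, the new cost function is $F'=F-\varepsilon\xi-\varepsilon m$. By Lemma~\ref{lem:settled}, the function $\xi$ vanishes on the old optimal sets. So these sets remain optimal, the new optimum is $\pi-\varepsilon m$, and critical classes remain critical.

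We claim that the new system falls under Case 1 or Case 2, or else has fewer non-critical classes. Suppose not. Then $\varepsilon<\lambda$, and the new system is settled with the same critical classes. As the old optimal sets remain optimal, it also has the same sets $R_K$. By Lemma~\ref{lem:settled}, the function $\xi$ vanishes on all new optimal sets. But the maximality of $\varepsilon$ yields a set $S$ with $\xi(S)>0$ and $F(S)-\varepsilon\xi(S)=\pi$. This is a new optimal set, a contradiction.

Hence the new system has a laminar $\lambda'$-packing $y'$ of value $\pi-\varepsilon m$. Add $\varepsilon$ to the weight of each of the $m$ blossoms $B_K$. They occupy distinct single classes, so the result $y$ is a laminar $\lambda$-packing. The minimum at $v$ in $\val(y)$, taken with $\omega_v$, equals the minimum at $v$ in $\val(y')$, taken with $\omega'_v$. Therefore $\val(y)=(\pi-\varepsilon m)+\varepsilon m=\pi$.
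\end{proof}

Letting the penalty grow, we obtain the following extension of Edmonds' polytope theorem.

\begin{cor}\label{cor:polytope}
Let $G$ be a general graph. Let $M$ be a prescription in which every $M_v$ is a strong $\Delta$-matroid. A vector $x\in\R^{E(G)}$ is a convex combination of incidence vectors of $M$-factors if and only if there are probability distributions $\mu_v$ on the families $M_v$ such that
\begin{align}
\sum_{A\in M_v,\ a\in A}\mu_v(A)&=x_e&&\text{whenever $a\in X_v$ is an end of the edge $e$},\label{eq:marginal}\\
\sum_v\sum_{A\in M_v}\mu_v(A)\,s_{B,v}(A)&\ge1&&\text{for every blossom $B$}.\label{eq:blossom}
\end{align}
\end{cor}

\begin{proof}
A random $M$-factor with mean $x$ induces distributions $\mu_v$ that satisfy \eqref{eq:marginal}. They satisfy \eqref{eq:blossom} by \eqref{eq:served}.

Conversely, let $x$ and $(\mu_v)$ satisfy both conditions, and let $t\in\R^{E(G)}$. Give each end of an edge $e$ the cost $t_e/2$. Let $\omega_v(A)$ be the total cost of $A$ if $A\in M_v$, and $+\infty$ otherwise. This is a valuation. For any $\lambda$-packing $y$, we have
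\begin{align*}
t\cdot x&=\sum_v\sum_{A\in M_v}\mu_v(A)\,\omega_v(A)\\
&\ge\sum_By_B+\sum_v\sum_{A\in M_v}\mu_v(A)\Bigl(\omega_v(A)-\sum_By_B\,s_{B,v}(A)\Bigr)\ \ge\ \val(y).
\end{align*}
By Theorem~\ref{thm:weighted}, for every $\lambda\ge0$ some selection $S$ satisfies $\omega(S)+\lambda|\partial S|\le t\cdot x$. There are finitely many selections, so for large $\lambda$ this forces $\partial S=\emptyset$. Thus for every $t$ there is an $M$-factor of cost at most $t\cdot x$. No hyperplane separates $x$ from the $M$-factors, and so $x$ lies in their convex hull.
\end{proof}

For perfect matchings, let $U$ be an odd vertex set, and let $B$ consist of the edges that meet $U$, with one red end at each vertex of $U$. Then \eqref{eq:blossom} says that the edges leaving $U$ have total $x$-weight at least $1$, which is Edmonds' inequality.

\end{document}
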